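\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\nA}[1]{\|#1\|_{\rm A}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal linearization of expectile-based risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\"atschmer and Z\"ahle proved that the expectile functional is quasi-Hadamard differentiable, for the Wasserstein-$1$ distance, at every distribution without an atom at its expectile. We determine the error of this linearization. For every distribution, level and radius we give upper and lower bounds that agree up to absolute constants in their size and in the radius, and the lower bound applies to all affine approximations. Fr\'echet differentiability follows under a necessary and sufficient condition, in the weakest possible translation invariant norm. After integration over all levels, the remainder is quadratic at every nondegenerate distribution, with or without atoms. We find the optimal weight and the best constant in this inequality, and we characterize the distributions at which a second derivative exists. As an application, finite variance alone yields a Bahadur representation of the whole empirical expectile curve with integrated remainder of order $1/n$.
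\end{abstract}

\section{Introduction}

Fix a level $\alpha\in(0,1)$ and put $U_\alpha(x):=\alpha x^+-(1-\alpha)x^-$. Write $\F_1$ for the set of distribution functions on $\R$ with a finite first moment. For $F\in\F_1$ the function
\begin{equation}\label{U}
 \cU_\alpha(F)(m):=\int U_\alpha(x-m)\,dF(x)=-(1-\alpha)\int_{-\infty}^mF+\alpha\int_m^\infty(1-F)
\end{equation}
has exactly one zero $\cR_\alpha(F)$. (Integrals without a specified measure are oriented Lebesgue integrals.) This zero is the $\alpha$-expectile of Newey and Powell \cite{NP}. For $\alpha\ge1/2$ it defines a coherent risk measure; see Bellini et al.\ \cite{BKMR}.

The main theorem of Kr\"atschmer and Z\"ahle \cite[Theorem 2.3]{KZ} reads as follows. If $F$ is continuous at $\cR_\alpha(F)$, then $\cR_\alpha$ is quasi-Hadamard differentiable at $F$, in the sense of \cite{BZ}, for the $L^1$-norm on differences of distribution functions, and the derivative is linear. The theorem concerns one level and convergent sequences of directions, and it gives no rate. This article asks how large the remainder is on a whole ball around $F$, whether any other linear map does better, and what happens at atoms and at extreme levels.

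Several related results are known. Lipschitz continuity of $\cR_\alpha$ for the Wasserstein-$1$ distance is shown in \cite{BKMR,Del}. Kr\"atschmer, Schied and Z\"ahle \cite{KSZ} established quasi-Hadamard differentiability of general coherent risk functionals for weighted sup-norms and piecewise smooth $F$. Holzmann and Klar \cite{HK} linearized the sample expectile of i.i.d.\ data and found its non-normal limit at an atom. Zwingmann and Holzmann \cite{ZH} allowed atoms in a limit theorem for the expectile process on compact sets of levels, using a semi-Hadamard derivative for the hypi-semimetric. Hadamard differentiability of expectile paths under a regularity condition appears in Yomakou et al.\ \cite[Proposition S.4.1]{YTT}. The differentiability statements in these works are qualitative. On the quantitative side, Lu and Song \cite{LS} note that for i.i.d.\ data with a bounded density the Bahadur remainder is $O_{\mathbb P}(1/n)$, uniformly on compact sets of levels.

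Fr\'echet differentiability of Z-functionals was studied by Clarke \cite{Cl}, whose results do not cover the unbounded score $U_\alpha$. The idea of replacing compact differentiability by Fr\'echet differentiability in a well-chosen norm, and of asking for the best order of the remainder, is taken from Dudley \cite{Du}. He carried this out for the inverse and composition operators and $p$-variation norms.

We obtain two sets of results. At a fixed level, Theorem \ref{main} bounds the worst-case remainder from both sides by one explicit modulus, with absolute constants and no assumption on $F\in\F_1$. For instance, a positive derivative of $F$ at the expectile gives a remainder of exact order $\delta^{3/2}$ on the ball of radius $\delta$. Over the full range of levels, Theorem \ref{curve} shows that the integrated remainder is of order $\delta^2$, even for discrete $F$. The exponent, the weight and the constant are optimal. Theorem \ref{second} tells exactly when the quadratic term has a limit.

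Section \ref{sec:reg} states these results, and Section \ref{sec:est} applies them to plug-in estimators. The three theorems are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}, and the corollaries of Section \ref{sec:reg} in Section \ref{sec:rest}. The Appendix contains a maximal inequality.

\section{Regularity of the functional $\cR_\alpha$}\label{sec:reg}

Let $\bL_1$ be the space of Lebesgue integrable functions on $\R$, with norm $\|\cdot\|_1$. For $F,G\in\F_1$ the number $\|G-F\|_1$ is the Wasserstein-$1$ distance. We also use the weaker Alexiewicz norm
\[
 \nA{v}:=\sup_{a<b}\Big|\int_a^bv\Big|\le\|v\|_1 .
\]
Up to a factor of at most $2$, $\nA{G-F}$ is the stop-loss distance $\sup_m|\int_m^\infty(G-F)|$. Set $\oa:=\alpha\vee(1-\alpha)$ and
\[
 \lambda_\alpha(t):=(1-\alpha)t+\alpha(1-t),\qquad
 \dot\cU_\alpha(v)(m):=-(1-\alpha)\int_{-\infty}^mv-\alpha\int_m^\infty v .
\]
Note that $1-\oa\le\lambda_\alpha\le\oa$ on $[0,1]$. With $e:=\cR_\alpha(F)$, the derivative of \cite{KZ} and its remainder are
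\[
 \dot\cR_{\alpha;F}(v):=\frac{\dot\cU_\alpha(v)(e)}{\lambda_\alpha(F(e))},\qquad
 r_\alpha(F,G):=\cR_\alpha(G)-\cR_\alpha(F)-\dot\cR_{\alpha;F}(G-F).
\]
We use these definitions for all $F\in\F_1$. A triplet $(v,(v_n),(\eps_n))$ is called \emph{admissible at $F$} if $v_n\to v$ in $\bL_1$, $0<\eps_n\to0$ and $F+\eps_nv_n\in\F_1$ for all $n$. Quasi-Hadamard differentiability at $F$ means that $(\cR_\alpha(F+\eps_nv_n)-\cR_\alpha(F))/\eps_n$ converges to a continuous function of $v$ along all admissible triplets.

\subsection{The remainder at a fixed level}

For $t\in[0,1]$ let
\[
 \Gamma(t):=\sup_{m\in\R}\int_e^m(t-F)=\int_{-\infty}^e(F-t)^++\int_e^\infty(t-F)^+ .
\]
This is the Wasserstein cost of deforming $F$ so that its completed graph passes through $(e,t)$. The function $\Gamma$ is convex and continuous, and its zero set is $[F(e-),F(e)]$. For $\delta>0$ define
\[
 I_{\alpha,F}(\delta):=\{t\in[0,1]:\Gamma(t)\le\delta\},\qquad
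 \omega_{\alpha,F}(\delta):=\max_{s,t\in I_{\alpha,F}(\delta)}\Big|\frac1{\lambda_\alpha(s)}-\frac1{\lambda_\alpha(t)}\Big| .
\]
The compact intervals $I_{\alpha,F}(\delta)$ decrease to $[F(e-),F(e)]$ as $\delta\downarrow0$.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, $F\in\F_1$ and $\delta>0$.
\begin{itemize}
\item[(i)] For every $G\in\F_1$ with $\nA{G-F}\le\delta$ there is a $t\in I_{\alpha,F}(\delta)$ such that
\[
 \cR_\alpha(G)-\cR_\alpha(F)=\frac{\dot\cU_\alpha(G-F)(e)}{\lambda_\alpha(t)} .
\]
\item[(ii)] With $L$ ranging over all affine maps $\F_1\to\R$, continuous or not,
\begin{align*}
 \frac{\oa\,\delta}{48}\,\omega_{\alpha,F}(\delta/4)
 &\le\inf_L\ \sup_{\|G-F\|_1\le\delta}|\cR_\alpha(G)-L(G)|\\
 &\le\sup_{\nA{G-F}\le\delta}|r_\alpha(F,G)|\ \le\ \oa\,\delta\,\omega_{\alpha,F}(\delta).
\end{align*}
\end{itemize}
\end{theorem}

The upper bound holds on the larger of the two balls and the lower bound on the smaller one. We have not tried to optimize the constant $48$. Convexity of $\Gamma$ shows that the length $|I_{\alpha,F}(\delta/4)|$ is at least $|I_{\alpha,F}(\delta)|/4$. So for fixed $\alpha\ne1/2$ all four terms in (ii) are of exact order $\delta\,|I_{\alpha,F}(\delta)|$.

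\begin{corollary}\label{cor:diff}
Let $\alpha\in(0,1)$ and $F\in\F_1$.
\begin{itemize}
\item[(i)] Without further assumptions, $\cR_\alpha$ is quasi-Hadamard differentiable at $F$ with derivative
\[
 v\longmapsto\frac{(\dot\cU_\alpha(v)(e))^+}{\lambda_\alpha(F(e))}-\frac{(\dot\cU_\alpha(v)(e))^-}{\lambda_\alpha(F(e-))}.
\]
\item[(ii)] The following are equivalent:
 \begin{itemize}
 \item[(a)] $\alpha=1/2$ or $F$ is continuous at $e$;
 \item[(b)] $r_\alpha(F,G)=o(\nA{G-F})$, so that $\cR_\alpha$ is Fr\'echet differentiable at $F$ for $\nA{\cdot}$;
 \item[(c)] $\cR_\alpha(G)-L(G)=o(\|G-F\|_1)$ for some affine $L$ with $L(F)=\cR_\alpha(F)$;
 \item[(d)] $\cR_\alpha$ has a linear quasi-Hadamard derivative at $F$.
 \end{itemize}
\item[(iii)] Let $\alpha\ne1/2$, and let $\|\cdot\|$ be a translation invariant norm on the span of $\F_1-\F_1$. Suppose that the derivatives of $\cR_\alpha$ at $F$ in the directions $H-F$, $H\in\F_1$, are given by a $\|\cdot\|$-bounded linear functional. Then $\nA{\cdot}\le C\|\cdot\|$ for some $C<\infty$.
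\end{itemize}
\end{corollary}

The implication (a)$\Rightarrow$(d) is the theorem of \cite{KZ}. Part (iii) says that the norm in (b) cannot be weakened. The two slopes in (i) are those in the limit law of \cite{HK}.

\begin{corollary}\label{cor:rate}
Let $\alpha\ne1/2$. The following hold as $\delta\downarrow0$, whichever of the two norms is used for $\|\cdot\|$.
\begin{itemize}
\item[(i)] If $F(e+h)-F(e-h)\asymp h^\gamma$ as $h\downarrow0$ for some $\gamma>0$, then
\[
 \sup_{\|G-F\|\le\delta}|r_\alpha(F,G)|\asymp\delta^{1+\gamma/(1+\gamma)}.
\]
\item[(ii)] If $F$ is differentiable at $e$ with $F'(e)>0$, then
\[
 \sup_{\|G-F\|\le\delta}|r_\alpha(F,G)|\sim\frac{\oa\,|2\alpha-1|\,\sqrt{2F'(e)}}{\lambda_\alpha(F(e))^2}\;\delta^{3/2}.
\]
\end{itemize}
\end{corollary}

\subsection{The remainder over all levels}

The relevant weight turns out to be
\[
 \kappa(\alpha):=\frac{\alpha(1-\alpha)}{|2\alpha-1|}.
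\]
Its pole at $1/2$ is harmless, since $r_{1/2}=0$. Clearly $\omega_{\alpha,F}\le1/\kappa(\alpha)$, so Theorem \ref{main} gives
\begin{equation}\label{supbound}
 \kappa(\alpha)\,|r_\alpha(F,G)|\le\nA{G-F}\qquad(\alpha\ne1/2).
\end{equation}
Because the constants in Theorem \ref{main} do not depend on $\alpha$, it also settles differentiability in weighted sup-norms.

\begin{corollary}\label{cor:unif}
Let $F\in\F_1$, and let $w:(0,1)\to(0,\infty)$ be continuous. Then, for either of the two norms, $\sup_\alpha w(\alpha)|r_\alpha(F,G)|=o(\|G-F\|)$ if and only if $F$ is continuous at $\cR_\alpha(F)$ for all $\alpha\ne1/2$ and $w(\alpha)=o(\alpha(1-\alpha))$ at both ends of $(0,1)$.
\end{corollary}

For integral norms no continuity is needed. Let $\sigma(F):=\min_m\int|x-m|\,dF(x)$ be the mean absolute deviation from the median. We call $F$ \emph{nondegenerate} if $\sigma(F)>0$, that is, if it is not a point mass.

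\begin{theorem}\label{curve}
For all nondegenerate $F,G\in\F_1$,
\begin{equation}\label{quad}
 \int_0^1|r_\alpha(F,G)|\,\kappa(\alpha)\,d\alpha\le\frac{29}{27}\,\frac{\|G-F\|_1^2}{\sigma(F)\wedge\sigma(G)} .
\end{equation}
This inequality is optimal in three respects.
\begin{itemize}
\item[(i)] The constant $29/27$ cannot be lowered.
\item[(ii)] Let $\nu$ be a Borel measure on $(0,1)\setminus\{1/2\}$ such that $\int|r_\alpha(F,G)|\,\nu(d\alpha)\le\|G-F\|_1^2/(\sigma(F)\wedge\sigma(G))$ for all nondegenerate $F,G$. Then $\nu(d\alpha)\le32\,\kappa(\alpha)\,d\alpha$.
\item[(iii)] For every nondegenerate $F$ there is an $H\in\F_1$ with
\[
 \liminf_{\eps\downarrow0}\eps^{-2}\int_0^1|r_\alpha(F,F+\eps(H-F))|\,\kappa(\alpha)\,d\alpha>0 .
\]
\end{itemize}
\end{theorem}

Note that $|\sigma(G)-\sigma(F)|\le\|G-F\|_1$ and $\alpha(1-\alpha)\le\kappa(\alpha)$. Hence \eqref{supbound} and \eqref{quad} show that, for every $q\in[1,\infty)$, the map
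\[
 \F_1\longrightarrow L^q(0,1),\qquad F\longmapsto\big(\alpha(1-\alpha)\cR_\alpha(F)\big)_{\alpha\in(0,1)},
\]
is Fr\'echet differentiable at \emph{every} nondegenerate $F$, with remainder $O(\|G-F\|_1^{1+1/q})$.

The next theorem identifies the quadratic term. We write $L^1(\kappa)$ for the $L^1$-space of the measure $\kappa(\alpha)\,d\alpha$.

\begin{theorem}\label{second}
Let $F\in\F_1$ be nondegenerate. The functions $\alpha\mapsto\eps_n^{-2}r_\alpha(F,F+\eps_nv_n)$ converge in $L^1(\kappa)$ for every admissible triplet if and only if $F$ is absolutely continuous and $0<F<1$ on $\R$. In that case the limit is
\[
 q_F(v)(\alpha):=\frac{2\alpha-1}{\lambda_\alpha(F(e))}\Big(v(e)\,\dot\cR_{\alpha;F}(v)+\tfrac12F'(e)\,\dot\cR_{\alpha;F}(v)^2\Big),\qquad e=\cR_\alpha(F).
\]
\end{theorem}

\section{Nonparametric estimation of $\cR_\alpha(F)$}\label{sec:est}

Throughout this section $\widehat F_n$ is the empirical distribution function of the first $n$ terms of a strictly stationary sequence $(X_i)$ with marginal distribution function $F\in\F_1$.

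\subsection{Asymptotic distribution}

Suppose that $(X_i)$ is ergodic and that $F$ is continuous at $e=\cR_\alpha(F)$. By the ergodic theorem, almost surely $\widehat F_n\to F$ weakly and the first absolute moments converge. Thus $\|\widehat F_n-F\|_1\to0$, and Theorem \ref{main}(i) gives
\[
 \cR_\alpha(\widehat F_n)-\cR_\alpha(F)=\frac{1+o(1)}{\lambda_\alpha(F(e))}\cdot\frac1n\sum_{i=1}^nU_\alpha(X_i-e)\qquad\text{almost surely.}
\]
So the plug-in estimator has a limit law, at any given rate, exactly when the scalar average on the right has one. Neither a limit theorem in $\bL_1$ nor the condition $\int\sqrt{F(1-F)}<\infty$ of \cite[Theorem 3.2]{KZ} is needed. Reductions of this kind for monotone scores go back to Huber \cite{Hu}; for i.i.d.\ expectiles see \cite{HK}.

\subsection{Bahadur representation}

The results of Section \ref{sec:reg} also control the second-order term. Below, $\leadsto$ denotes convergence in distribution.

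\begin{theorem}\label{bahadur}
\begin{itemize}
\item[(i)] If the $X_i$ are i.i.d.\ with variance $\tau^2\in(0,\infty)$, then for every $n\ge1$
\[
 \ex\int_0^1|r_\alpha(F,\widehat F_n)|\,\kappa(\alpha)\,d\alpha\le\frac{302\,\tau^2}{n\,\sigma(F)} .
\]
\item[(ii)] If $F$ is absolutely continuous, $0<F<1$, and $\sqrt n(\widehat F_n-F)\leadsto B$ in $\bL_1$, then $n\,r_\cdot(F,\widehat F_n)\leadsto q_F(B)$ in $L^1(\kappa)$.
\end{itemize}
\end{theorem}

In contrast to the bound noted in \cite{LS}, part (i) is an integrated one, but it needs no density and covers all levels and sample sizes. The convergence assumed in (ii) holds for i.i.d.\ data with $\int\sqrt{F(1-F)}<\infty$ \cite[Theorem 2.1]{BGM}, and also under the dependence conditions of \cite[Theorem 3.2]{KZ}.

\begin{proof}
(i): Let $v:=\widehat F_n-F$, $\sigma:=\sigma(F)$ and $M(m):=\ex|X_1-m|$. We have $M(m)\ge\sigma\vee|m-\ex X_1|$, so $\int M^{-2}\le4/\sigma$. Also $\int F(1-F)\le\int F\wedge(1-F)=\sigma$. The Minkowski and Cauchy--Schwarz inequalities give
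\[
 \Big(\ex\Big(\int\frac{|v|}M\Big)^2\Big)^{1/2}\le\frac1{\sqrt n}\int\frac{\sqrt{F(1-F)}}M\le\frac2{\sqrt n}.
\]
By Lemma \ref{lem:max}, $\ex\nA{v}^2\le128\tau^2/n$. Inequality \eqref{mixed} below now bounds the expectation in (i) by $4\sqrt{128}\,\tau/n+256\,\tau^2/(n\sigma)$, and $\sigma\le\tau$.

(ii): Combine Theorem \ref{second} with the extended continuous mapping theorem \cite[Theorem 1.11.1]{VW}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:pf1}

The reflection $\check F(x):=1-F((-x)-)$ is affine, preserves both distances and satisfies $\cR_{1-\alpha}(\check F)=-\cR_\alpha(F)$. Moreover,
\[
 \lambda_{1-\alpha}(1-t)=\lambda_\alpha(t),\qquad I_{1-\alpha,\check F}(\delta)=1-I_{\alpha,F}(\delta),
\]
and $\dot\cU_{1-\alpha}(\check G-\check F)(-m)=-\dot\cU_\alpha(G-F)(m)$. It therefore suffices to prove part (i) and the first inequality in (ii) for $\alpha\ge1/2$. If $F$ is continuous at $\cR_\alpha(F)$, we also have $r_{1-\alpha}(\check F,\check G)=-r_\alpha(F,G)$. We drop the index $\alpha$ from $\lambda_\alpha$ when the level is fixed.

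\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:basic}
Let $F,G\in\F_1$, $v:=G-F$, $e:=\cR_\alpha(F)$ and $g:=\cR_\alpha(G)$. Then
\begin{equation}\label{ident}
 \dot\cU_\alpha(v)(e)=\int_e^g\lambda(G),\qquad\dot\cU_\alpha(v)(g)=\int_e^g\lambda(F),
\end{equation}
\begin{equation}\label{lip}
 \sup_m|\dot\cU_\alpha(v)(m)|\le\oa\nA{v},\qquad|g-e|\le\frac{\oa}{1-\oa}\nA{v},
\end{equation}
\begin{equation}\label{rem}
 r_\alpha(F,G)=\frac{2\alpha-1}{\lambda(F(e))}\int_e^g\big(G(x)-F(e)\big)\,dx .
\end{equation}
The first bound in \eqref{lip} holds for all $v\in\bL_1$.
\end{lemma}

\begin{proof}
By \eqref{U}, $\cU_\alpha(G)-\cU_\alpha(F)=\dot\cU_\alpha(v)$ and $\cU_\alpha(F)(a)-\cU_\alpha(F)(b)=\int_a^b\lambda(F)$, and likewise for $G$. This gives \eqref{ident}. For $\alpha\ge1/2$ write
\[
 \dot\cU_\alpha(v)(m)=-(1-\alpha)\int_\R v-(2\alpha-1)\int_m^\infty v,
\]
which is at most $\alpha\nA{v}$ in absolute value. The case $\alpha<1/2$ is symmetric. The second bound in \eqref{lip} follows from \eqref{ident} and $\lambda\ge1-\oa$. Finally, \eqref{rem} follows from \eqref{ident} and $\lambda(s)-\lambda(t)=(2\alpha-1)(t-s)$.
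\end{proof}

The lower bound uses perturbations that are flat near $e$.

\begin{lemma}\label{lem:flat}
Let $t\in(0,1)$ and $b\ge0$. There is a $G_{t,b}\in\F_1$ with $G_{t,b}\ge t$ on $[e,\infty)$ and
\[
 \|G_{t,b}-F\|_1=2\Gamma(t)+b,\qquad\cU_\alpha(G_{t,b})(e)=\alpha b,\qquad\cR_\alpha(G_{t,b})=e+\frac{\alpha b}{\lambda(t)} .
\]
\end{lemma}

\begin{proof}
The function $\phi(m):=\int_e^m(F-t)$ is convex, vanishes at $e$, tends to $+\infty$ at $\pm\infty$, and has minimum $-\Gamma(t)$. Let $x:=\min\{\phi\le0\}$ and $y:=\max\{\phi\le b\}$. Then $x\le e\le y$, $\phi(x)=0$, $\phi(y)=b$ and $F(x-)\le t\le F(y)$. So we obtain an element $G_{t,b}$ of $\F_1$ by replacing $F$ with the constant $t$ on $[x,y)$, and $G_{t,b}\ge t$ on $[e,\infty)$. Its distance from $F$ is the variation of $\phi$ on $[x,y]$, which is $2\Gamma(t)+b$. Further,
\[
 \cU_\alpha(G_{t,b})(e)=(1-\alpha)\int_x^e(F-t)+\alpha\int_e^y(F-t)=\alpha b .
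\]
Hence $\cU_\alpha(G_{t,b})(m)=\alpha b-\lambda(t)(m-e)$ on $[e,y]$. The zero of this affine function lies in $[e,y]$, because $b\le(1-t)(y-e)$ and $\lambda(t)\ge\alpha(1-t)$.
\end{proof}

\subsection{Main part of the proof}

\emph{Step 1: part (i).} Let $\alpha\ge1/2$ and $g:=\cR_\alpha(G)$. If $g=e$, take $t=F(e)$. Otherwise let $t$ be the average of $G$ over the interval between $e$ and $g$. Since $\lambda$ is affine, \eqref{ident} gives $\dot\cU_\alpha(G-F)(e)=(g-e)\lambda(t)$. It remains to show that $\int_e^m(t-F)\le\delta$ for all $m$. There are three cases.

Suppose that $m$ is not strictly between $e$ and $g$. The convex function $m\mapsto\int_e^m(G-t)$ vanishes at $e$ and at $g$, so it is nonnegative at $m$. Therefore $\int_e^m(t-F)\le\int_e^m(G-F)\le\delta$.

If $e<m<g$, then $\lambda(s)\ge\alpha(1-s)$ together with \eqref{ident} and \eqref{lip} yields
\[
 \int_e^m(t-F)\le\int_e^g(1-F)\le\frac1\alpha\int_e^g\lambda(F)\le\delta .
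\]

If $g<m<e$, the same facts yield
\[
 \int_e^m(t-F)=\int_m^e(F-t)\le(e-g)(1-t)\le\frac{(e-g)\lambda(t)}\alpha\le\delta .
\]

\emph{Step 2: the upper bounds in (ii).} For every $\alpha$, part (i) gives
\begin{equation}\label{mv}
 r_\alpha(F,G)=\dot\cU_\alpha(G-F)(e)\Big(\frac1{\lambda(t)}-\frac1{\lambda(F(e))}\Big),
\end{equation}
where both $t$ and $F(e)$ lie in $I_{\alpha,F}(\delta)$. With \eqref{lip} this proves the last inequality in (ii). For the middle one, take $L(G)=\cR_\alpha(F)+\dot\cR_{\alpha;F}(G-F)$.

\emph{Step 3: the lower bound in (ii).} We may assume $\alpha>1/2$, since $\omega_{1/2,F}=0$. Let $t_2<t_1$ be points of $I_{\alpha,F}(\delta/4)\cap(0,1)$. Put $\lambda_i:=\lambda(t_i)$, so that $\lambda_1<\lambda_2$, and suppose that $\lambda_2\le2\lambda_1$. Let $a:=\alpha\delta/2$ and
\[
 G_1:=G_{t_1,0},\qquad G_2:=G_{t_2,\delta/2},\qquad G_3:=\tfrac12(G_1+G_2).
\]
By Lemma \ref{lem:flat}, all three are within $\|\cdot\|_1$-distance $\delta$ of $F$, and $\cR_\alpha(G_1)=e$, $\cR_\alpha(G_2)=e+a/\lambda_2$. Moreover $\cU_\alpha(G_3)(e)=a/2$, and $\lambda(G_3)\le(\lambda_1+\lambda_2)/2$ on $[e,\infty)$. Thus $\cR_\alpha(G_3)\ge e+a/(\lambda_1+\lambda_2)$, and
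\[
 \cR_\alpha(G_3)-\frac{\cR_\alpha(G_1)+\cR_\alpha(G_2)}2
 \ge\frac a2\,\frac{\lambda_1}{\lambda_1+\lambda_2}\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big)
 \ge\frac a6\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big).
\]
The left-hand side is unchanged when an affine $L$ is subtracted from $\cR_\alpha$. Hence
\[
 \max_{i=1,2,3}|\cR_\alpha(G_i)-L(G_i)|\ge\frac{\alpha\delta}{24}\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big).
\]
Now let $t_1$ tend to the right endpoint of $I_{\alpha,F}(\delta/4)$, and take $t_2$ as small as the constraints allow. In the limit, either $t_2$ is the left endpoint or $\lambda_2=2\lambda_1$. In both cases $1/\lambda_1-1/\lambda_2\ge\omega_{\alpha,F}(\delta/4)/2$. This completes the proof.\hfill$\Box$

\section{Proof of Theorems \ref{curve} and \ref{second}}\label{sec:pf2}

For nondegenerate $F\in\F_1$ with mean $\mu(F)$, define functions of $m\in\R$ by
\[
 P(m):=\int_{-\infty}^mF,\qquad Q(m):=\int_m^\infty(1-F),
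\]
\[
 M:=P+Q,\qquad T:=P/M,\qquad D:=P(1-F)+QF .
\]
We write $M_F$ when the dependence on $F$ matters. We have $M(m)=\int|x-m|\,dF(x)$ and $P(m)-Q(m)=m-\mu(F)$. The minimum $\sigma(F)$ of $M$ is attained at any median. Let $S:=\{PQ>0\}$ be the interior of the convex hull of the support of $F$.

Since $\cU_\alpha(F)=M(\alpha-T)$, the map $T:S\to(0,1)$ is the inverse of $\alpha\mapsto\cR_\alpha(F)$. This representation of expectiles as quantiles is due to Jones \cite{Jo}. The map $T$ is locally bi-Lipschitz on $S$, with $T'=D/M^2$ a.e., and $\lambda_T(F)=D/M$. Thus the substitution $\alpha=T(m)$ gives
\begin{equation}\label{subst}
 \frac{|2\alpha-1|}{\lambda_\alpha(F(m))}\,\kappa(\alpha)\,d\alpha=\frac{T(1-T)}M\,dm .
\end{equation}
Also, $F$ is continuous at $\cR_\alpha(F)$ for all but countably many $\alpha$.

\subsection{Auxiliary lemmas}

Call $F\in\F_1$ \emph{regular} if it has a continuous, strictly positive density $f$. For regular $F$ and $v\in\bL_1$ put
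\[
 W(m):=\dot\cU_{T(m)}(v)(m),\qquad j:=\frac{T(1-T)Mf}{D^2},\qquad K_F(v):=2\,\frac{T(1-T)}D\,vW+jW^2 .
\]
Suppose that $F_s:=F+sv$ is regular for all $s$ in a nontrivial interval containing $0$. Then $(s,m)\mapsto\cU_\alpha(F_s)(m)$ is $C^2$, and so is $e_\alpha(s):=\cR_\alpha(F_s)$ by the implicit function theorem. Differentiating $\cU_\alpha(F_s)(e_\alpha(s))=0$ twice gives
\begin{equation}\label{e2}
 e_\alpha'=\frac{\dot\cU_\alpha(v)(e_\alpha)}{\lambda_\alpha(F_s(e_\alpha))},\qquad
 e_\alpha''=\frac{2\alpha-1}{\lambda_\alpha(F_s(e_\alpha))}\Big(2v(e_\alpha)\,e_\alpha'+F_s'(e_\alpha)\,(e_\alpha')^2\Big).
\end{equation}
By \eqref{subst}, applied to $F_s$, we obtain for $\alpha_0\in[0,1)$, with $e_0:=-\infty$,
\begin{equation}\label{e2K}
 \int_{\alpha_0}^1|e_\alpha''(s)|\,\kappa(\alpha)\,d\alpha=\int_{e_{\alpha_0}(s)}^\infty|K_{F_s}(v)| .
\end{equation}

\begin{lemma}\label{lem:K}
Let $F$ be regular, $v\in\bL_1$ and $x>\mu(F)$. Then
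\[
 \int|K_F(v)|\le\frac{58}{27}\frac{\|v\|_1^2}{\sigma(F)},\qquad
 \int|K_F(v)|\le2\nA{v}\int\frac{|v|}M+\frac{2\nA{v}^2}{\sigma(F)},
\]
\[
 \int_x^\infty|K_F(v)|\le\frac{3\|v\|_1^2}{x-\mu(F)} .
\]
\end{lemma}

\begin{proof}
Write $\sigma:=\sigma(F)$. From $D/M=\lambda_T(F)\ge T\wedge(1-T)$ we get
\begin{equation}\label{TD}
 \frac{T(1-T)}D\le\frac1M\le\frac1\sigma .
\end{equation}
Next, $D'=(Q-P)f$. This gives $(F/D)'=Pf/D^2\ge0$ and $((1-F)/D)'=-Qf/D^2\le0$, so that
\begin{equation}\label{j}
 j=(1-T)\Big(\frac FD\Big)'=-T\Big(\frac{1-F}D\Big)' .
\end{equation}
At the median, $D=M/2=\sigma/2$, and so $F/D=(1-F)/D=1/\sigma$ there. Use the first form of $j$ to the left of the median and the second form to the right. For continuous $\psi\ge0$ on $[0,1]$ this yields
\begin{equation}\label{psi}
 \int\psi(T)\,j\le\frac1\sigma\Big(\max_{u\in[0,1]}(1-u)\psi(u)+\max_{u\in[0,1]}u\,\psi(u)\Big).
\end{equation}

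The second assertion follows from $|W|\le\nA{v}$, \eqref{TD}, and \eqref{psi} with $\psi=1$. For the third, note that $M\ge P\ge x-\mu(F)$ on $[x,\infty)$, and that \eqref{j} gives $\int_x^\infty j\le(1-F(x))/D(x)\le1/P(x)$.

For the first assertion we may assume $\|v\|_1=1$. Let $V(m):=\int_{-\infty}^m|v|$, a continuous distribution function. Then
\[
 |W|\le(1-T)V+T(1-V)=\tfrac12-2\big(T-\tfrac12\big)\big(V-\tfrac12\big).
\]
Both $T$ and $V$ are nondecreasing, and $\int(V-\frac12)\,dV=0$. By Chebyshev's association inequality, $\int(T-\frac12)(V-\frac12)\,dV\ge0$. Thus $2\int|vW|\le1$, and by \eqref{TD} the first term of $K_F(v)$ contributes at most $1/\sigma$.

For the second term let $p:=V(\mu(F))$. Since $T(\mu(F))=1/2$, we have $(V-p)(2T-1)\ge0$. Together with Jensen's inequality this gives
\[
 W^2\le V(1-T)^2+(1-V)T^2\le p(1-T)^2+(1-p)T^2 .
\]
For $\psi(u)=u^2$ and for $\psi(u)=(1-u)^2$, the bracket in \eqref{psi} equals $1+4/27$. So $\int jW^2\le31/(27\sigma)$, and the two contributions add up to $58/(27\sigma)$.
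\end{proof}

\begin{lemma}\label{lem:global}
Let $F,G\in\F_1$, with $F$ nondegenerate, and let $v:=G-F$. Then \eqref{quad} holds if $G$ is nondegenerate, and in any case
\begin{equation}\label{mixed}
 \int_0^1|r_\alpha(F,G)|\,\kappa(\alpha)\,d\alpha\le2\nA{v}\int\frac{|v|}{M_F}+\frac{2\nA{v}^2}{\sigma(F)} .
\end{equation}
If $\rho:=\min\{\cR_{\alpha_0}(F),\cR_{\alpha_0}(G)\}-\max\{\mu(F),\mu(G)\}>0$ for some $\alpha_0\in(0,1)$, then
\begin{equation}\label{tail}
 \int_{\alpha_0}^1|r_\alpha(F,G)|\,\kappa(\alpha)\,d\alpha\le\frac{3\|v\|_1^2}{2\rho} .
\end{equation}
\end{lemma}

\begin{proof}
First let $F$ and $G$ be regular. Then so is $F_s=F+sv$ for $s\in[0,1]$, and
\[
 r_\alpha(F,G)=\int_0^1(1-s)\,e_\alpha''(s)\,ds .
\]
We have $M_{F_s}=(1-s)M_F+sM_G$. Hence $\sigma(F_s)\ge\sigma(F)\wedge\sigma(G)$, and also $M_{F_s}\ge(1-s)M_F$ and $\sigma(F_s)\ge(1-s)\sigma(F)$. Since $\cU_{\alpha_0}$ is affine in $F$, the value $\cR_{\alpha_0}(F_s)$ lies between $\cR_{\alpha_0}(F)$ and $\cR_{\alpha_0}(G)$, so $\cR_{\alpha_0}(F_s)-\mu(F_s)\ge\rho$. The three claims now follow from Tonelli's theorem, \eqref{e2K} and the three bounds of Lemma \ref{lem:K}.

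In general, let $F^h$ and $G^h$ be the convolutions of $F$ and $G$ with the normal law $N(0,h^2)$. They are regular, have the same means as $F$ and $G$, and converge to them in $\|\cdot\|_1$ as $h\downarrow0$. Convolution does not increase either norm of $v$. By Jensen's inequality it does not decrease $M_F$ or $M_G$. By \eqref{lip} the expectiles converge, and $r_\alpha(F^h,G^h)\to r_\alpha(F,G)$ whenever $F$ is continuous at $\cR_\alpha(F)$, hence for a.e.\ $\alpha$. Since $1/M_F$ is bounded, $\int|G^h-F^h|/M_F\to\int|v|/M_F$. Fatou's lemma finishes the proof.
\end{proof}

The last lemma isolates the local structure of the remainder. Let $F$ be nondegenerate and $(v,(v_n),(\eps_n))$ admissible. For $m\in S$ and $\alpha=T(m)$ put
\[
 z_n(m):=\frac{\cR_\alpha(F+\eps_nv_n)-m}{\eps_n},\qquad z(m):=\dot\cR_{\alpha;F}(v),
\]
\[
 a_n(m):=\int_0^{z_n(m)}v_n(m+\eps_nu)\,du,\qquad b_n(m):=\int_0^{z_n(m)}\frac{F(m+\eps_nu)-F(m)}{\eps_n}\,du .
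\]
By \eqref{rem},
\begin{equation}\label{ab}
 \eps_n^{-2}\,r_\alpha(F,F+\eps_nv_n)=\frac{2\alpha-1}{\lambda_\alpha(F(m))}\big(a_n(m)+b_n(m)\big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $J\subset S$ be a compact interval. Then $z_n\to z$ at all continuity points of $F$ in $S$, and $a_n\to zv$ in $L^1(J)$. If $F$ is absolutely continuous, then also $b_n\to z^2F'/2$ in $L^1(J)$.
\end{lemma}

\begin{proof}
The convergence of $z_n$ follows from Theorem \ref{main}(ii), because $\omega_{\alpha,F}(0+)=0$ when $F$ is continuous at $\cR_\alpha(F)$. By \eqref{lip}, $|z_n|\le C$ on $J$ for some constant $C$. Continuity of translations in $\bL_1$ gives
\[
 \int_J|a_n-z_nv|\le\int_{-C}^C\|v_n(\cdot+\eps_nu)-v\|_1\,du\longrightarrow0 .
\]
For absolutely continuous $F$ it also gives
\[
 \int_J\Big|b_n-\frac{z_n^2F'}2\Big|\le\int_{-C}^C\Big\|\frac{F(\cdot+\eps_nu)-F}{\eps_n}-uF'\Big\|_1\,du\longrightarrow0 .
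\]
By dominated convergence we may replace $z_n$ with $z$ in both statements.
\end{proof}

\subsection{Proof of Theorem \ref{curve}}

Inequality \eqref{quad} is part of Lemma \ref{lem:global}. For (i) and (ii) we use the following observation. If $F$ is regular and $v$ is smooth with compact support, then $F+\eps v$ is regular for small $\eps$. Moreover $\sigma(F+\eps v)\to\sigma(F)$ and $\eps^{-2}r_\alpha(F,F+\eps v)\to e_\alpha''(0)/2$ for every $\alpha$.

\emph{Proof of (i).} Suppose that \eqref{quad} holds with a constant $C$. By Fatou's lemma and \eqref{e2K}, $\int|K_F(v)|\le2C\|v\|_1^2/\sigma(F)$ for $F$ and $v$ as above. Let $v\ge0$ have integral $1$ and support in $[x,x+h]$, and let $V$ be its primitive vanishing at $-\infty$. Then $W=-T$ on $(-\infty,x)$ and $W=-\lambda_T(V)$ on $[x,x+h]$. Also $2\int\lambda_\alpha(V)\,dV=1$ for each fixed $\alpha$. Letting $h\downarrow0$, we obtain for every regular $F$ and every $x$
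\begin{equation}\label{test}
 \frac{2C}{\sigma(F)}\ge\frac{T(1-T)}D(x)+\int_{-\infty}^xT^2j .
\end{equation}

For small $\eta>0$ consider the law with masses $\eta^2$, $\frac12-\eta^2$, $\frac12-\eta^2$, $\eta^2$ at the points $-\eta^{-2}$, $0$, $1$, $1+\eta^{-1}$. For this law, as $\eta\downarrow0$:
\begin{itemize}
\item $\sigma\to3/2$;
\item $P\to1$ and $Q\to1/2$ on $[-\eta,\eta]$, so $T\to2/3$ there;
\item $P\to3/2$ and $Q\to0$ on $[1-\eta,1+\eta]$, so $T\to1$ there;
\item $D(-\eta)\to1$, $D(\eta)=D(1-\eta)=\sigma/2$, and $D(1+\eta)\sim Q(1+\eta)\sim\eta$.
\end{itemize}
Consequently, each of the three quantities
\[
 \frac FD(\eta)-\frac FD(-\eta),\qquad\frac{1-F}D(1-\eta)-\frac{1-F}D(1+\eta),\qquad\frac{T(1-T)}D(1+\eta)
\]
tends to $2/3$. The points $\pm\eta$ and $1\pm\eta$ are not atoms. So these three limits, and the limits of $\sigma$ and $T$, persist if the law is convolved with a normal law whose variance tends to zero fast enough.

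Apply \eqref{test} to the smoothed law, with $x=1+\eta$. By \eqref{j}, we may write $T^2j=T^2(1-T)(F/D)'$ on $[-\eta,\eta]$ and $T^2j=-T^3((1-F)/D)'$ on $[1-\eta,1+\eta]$. In the limit $\eta\downarrow0$ we get
\[
 2C\cdot\frac23\ge\frac23+\frac4{27}\cdot\frac23+\frac23 ,
\]
that is, $C\ge29/27$.

\emph{Proof of (ii).} Fix $\alpha_0>1/2$; for levels below $1/2$ reflect the distribution constructed next. Let $c:=2(1-\alpha_0)/\alpha_0$, and consider the law with masses $p$, $1-2p$, $p$ at the points $-1/p$, $0$, $c/p$. For small $p$ it has $\sigma=1+c$, and $P(m)=1+(1-p)m$, $Q(m)=c-pm$ for $0<m<c/p$. As $p\downarrow0$, its $\alpha_0$-expectile $x$ tends to $1$, and $D(x)/\sigma\to c/(1+c)<2(1-\alpha_0)$. After smoothing we have a regular $F$ with
\[
 D(x)\le2(1-\alpha_0)\,\sigma(F),\qquad x:=\cR_{\alpha_0}(F).
\]

Let $v\ge0$ be smooth, compactly supported and symmetric about $x$, with integral $1$ and $v=1/(4h)$ on $[x-h,x+h]$. On this interval $V$, and therefore $|W|=\lambda_T(V)$, takes values in $[1/4,3/4]$. Put $\lambda_0:=\lambda_{\alpha_0}(F(x))=D(x)/M(x)$. By \eqref{e2}, as $h\downarrow0$,
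\[
 \tfrac12|e_\alpha''(0)|\ge(1+o(1))\,\frac{2\alpha_0-1}{16h\lambda_0^2}\qquad\text{uniformly in }\alpha\in[T(x-h),T(x+h)].
\]
The endpoints of this range are $\alpha_0\pm(1+o(1))h\lambda_0/M(x)$. On the other hand, the hypothesis and Fatou's lemma give $\frac12\int|e_\alpha''(0)|\,\nu(d\alpha)\le1/\sigma(F)$. Therefore
\[
 \limsup_{u\downarrow0}\frac{\nu([\alpha_0-u,\alpha_0+u])}{2u}\le\frac{8D(x)}{(2\alpha_0-1)\sigma(F)}\le32\,\kappa(\alpha_0).
\]
Thus $\nu$ is locally finite, and its upper derivative is at most $32\kappa$ at every point. By the differentiation theorem for Radon measures \cite[Theorem 2.12]{Ma}, $\nu$ is absolutely continuous with density at most $32\kappa$.

\emph{Proof of (iii).} Pick $x_0\in S$, and take $H:=\eins_{[x_0,\infty)}$, $v_n=v=H-F$ and any $\eps_n\downarrow0$. For $m\in S$ with $m<x_0$ we have $v(m)=-F(m)$ and $z(m)=T(m)(x_0-m)M(m)/D(m)>0$. If $F$ is differentiable at such an $m$, then
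\[
 a_n(m)+b_n(m)\longrightarrow z(m)\big(z(m)F'(m)/2-F(m)\big).
\]
This limit cannot vanish a.e.\ on a left neighbourhood of $x_0$. Otherwise $F'=2F/z$ would be bounded below there by a positive multiple of $1/(x_0-m)$, which is not integrable. Now apply \eqref{ab}, \eqref{subst} and Fatou's lemma.\hfill$\Box$

\subsection{Proof of Theorem \ref{second}}

Let $J\subset S$ be a compact interval. On $J$, the density $T(1-T)/M$ in \eqref{subst} is bounded and bounded away from zero. By \eqref{ab}, the rescaled remainders therefore converge in $L^1(\kappa)$ on the set $T(J)$ if and only if $a_n+b_n$ converges in $L^1(J)$.

\emph{Sufficiency.} Here $S=\R$. Lemma \ref{lem:local} gives convergence to $q_F(v)$ on compact sets of levels. By \eqref{tail} and \eqref{lip}, for $\alpha_0>1/2$,
\[
 \limsup_{n\to\infty}\eps_n^{-2}\int_{\alpha_0}^1|r_\alpha(F,F+\eps_nv_n)|\,\kappa(\alpha)\,d\alpha\le\frac{3\|v\|_1^2}{2(\cR_{\alpha_0}(F)-\mu(F))} .
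\]
The right-hand side tends to $0$ as $\alpha_0\uparrow1$, because $\cR_{\alpha_0}(F)\to\infty$. Levels near $0$ are treated by reflection, and Fatou's lemma gives the same bounds for $q_F(v)$. Hence the convergence holds in $L^1(\kappa)$.

\emph{Necessity of $0<F<1$.} Suppose that $b:=\sup S<\infty$; the left endpoint is treated by reflection. Let
\[
 v:=\eins_{[b+2,\infty)}-F,\qquad G_\eps:=F+\eps v,\qquad c:=\frac1{2(b+1-\mu(F))},
\]
and consider levels $\alpha\in A_\eps:=[1-c\eps,1-c\eps/2]$, where $0<\eps\le1$. Then $\alpha\ge1/2$ and
\[
 \cU_\alpha(G_\eps)(b+1)=\eps\alpha-(1-\eps)(1-\alpha)(b+1-\mu(F))\ge0 .
\]
So $\cR_\alpha(G_\eps)-\cR_\alpha(F)\ge1$. With $e=\cR_\alpha(F)$, the linear term satisfies
\[
 \eps\dot\cR_{\alpha;F}(v)=\frac{\eps\alpha(b+2-e)}{\lambda_\alpha(F(e))}\le\frac{2(b+2-\mu(F))}c\,\frac{Q(e)}{D(e)},\qquad\frac{Q(e)}{D(e)}\le\frac{b-e}{P(e)} .
\]
The last bound tends to $0$ as $\alpha\uparrow1$. Thus, for small $\eps$, we have $r_\alpha(F,G_\eps)\ge1/2$ and $\kappa(\alpha)\ge c\eps/4$ on $A_\eps$. It follows that
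\[
 \eps^{-2}\int_{A_\eps}|r_\alpha(F,G_\eps)|\,\kappa(\alpha)\,d\alpha\ge\frac{c^2}{16}.
\]
Since the sets $A_\eps$ shrink to the point $1$, this rules out convergence in $L^1(\kappa)$.

\emph{Necessity of absolute continuity.} We now know that $S=\R$. Take $v_n=v=F(\cdot-1)-F$ and $\eps_n=1/n$, and let $J$ be a compact interval. Since $v\le0$ and $\int v=-1$, we have $\dot\cU_\alpha(v)\ge1-\oa$. By \eqref{ident} there is a $c>0$ such that $z_n\ge2c$ on $J$ for all $n$. Hence, on $J$,
\[
 b_n(m)\ge c^2\,\frac{F(m+c\eps_n)-F(m)}{c\eps_n} .
\]
By assumption and Lemma \ref{lem:local}, $b_n$ converges in $L^1(J)$ to some $b_\infty$. Integrating over $[x,y]\subset J$ and letting $n\to\infty$ gives $c^2(F(y)-F(x))\le\int_x^yb_\infty$. So $F$ is absolutely continuous on every compact interval, and hence on $\R$.\hfill$\Box$

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Corollary \ref{cor:diff}}

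(i): Along an admissible triplet, $g_n:=\cR_\alpha(F+\eps_nv_n)\to e$ by \eqref{lip}. By \eqref{ident},
\[
 \frac1{\eps_n}\int_e^{g_n}\lambda(F)=\dot\cU_\alpha(v_n)(g_n)\longrightarrow\dot\cU_\alpha(v)(e).
\]
The average of $\lambda(F)$ between $e$ and $g_n$ tends to $\lambda(F(e))$ along indices with $g_n>e$, and to $\lambda(F(e-))$ along indices with $g_n<e$. This gives the formula.

(ii): Condition (a) is equivalent to $\omega_{\alpha,F}(0+)=0$. So Theorem \ref{main}(ii) gives (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a), and part (i) gives (a)$\Rightarrow$(d). For the converse let $v_\pm:=\eins_{[e\pm1,\infty)}-F$ and $v_0:=(1-\alpha)v_++\alpha v_-$. All three directions are of the form $H-F$ with $H\in\F_1$. The values of $\dot\cU_\alpha(\cdot)(e)$ at $v_+$, $v_-$ and $v_0$ are $\alpha$, $-(1-\alpha)$ and $0$. By (i), linearity on these directions forces $\lambda(F(e))=\lambda(F(e-))$, which is (a).

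(iii): By the last argument, $F$ is continuous at $e$. So the bounded functional equals $\dot\cR_{\alpha;F}$ on the directions $H-F$, and these span the space. Translation invariance then gives $\sup_m|\dot\cU_\alpha(v)(m)|\le C'\|v\|$ for some constant $C'$. Finally, $\dot\cU_\alpha(v)(b)-\dot\cU_\alpha(v)(a)=(2\alpha-1)\int_a^bv$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:rate}}

(i): Put $\Delta(h):=F(e+h)-F(e-h)$. Taking $m=e\pm h$ in the definition of $\Gamma$ gives
\begin{equation}\label{len}
 |I_{\alpha,F}(\delta)|\le\Delta(h)+2\delta/h\qquad(h>0).
\end{equation}
Conversely, $\Gamma(F(e\pm h))\le h\Delta(h)$, so $|I_{\alpha,F}(\delta)|\ge\Delta(h)$ whenever $h\Delta(h)\le\delta$. Choosing $h\asymp\delta^{1/(1+\gamma)}$ gives $|I_{\alpha,F}(\delta)|\asymp\delta^{\gamma/(1+\gamma)}$, and Theorem \ref{main}(ii) applies.

(ii): By reflection we may assume $\alpha>1/2$. As $u\to0$ we have $\Gamma(F(e)+u)\sim u^2/(2F'(e))$. So the endpoints of $I_{\alpha,F}(\delta)$ are $F(e)\pm(1+o(1))\sqrt{2F'(e)\delta}$, and \eqref{mv} and \eqref{lip} give the upper bound.

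For the lower bound fix $\eta\in(0,1)$. Choose $t>F(e)$ with $\Gamma(t)=(1-\eta)\delta$, and put $h:=\alpha\delta/(1-\alpha)$. Let $G:=F$ on $(-\infty,e-h)$ and $G:=F\vee t$ on $[e-h,\infty)$. For small $\delta$,
\[
 \|G-F\|_1\le\Gamma(t)+h\,(t-F(e-h))\le\delta,\qquad\dot\cU_\alpha(G-F)(e)\le-\alpha(1-\eta)\delta .
\]
By \eqref{ident} and \eqref{lip}, $\cR_\alpha(G)$ lies in $[e-h,e)$, and on this interval $G=t$. Thus \eqref{mv} holds with this value of $t$, and $t-F(e)\sim\sqrt{2F'(e)(1-\eta)\delta}$. Let $\delta\downarrow0$ and then $\eta\downarrow0$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:unif}}

By Theorem \ref{main}(ii), for either norm the stated expansion is equivalent to
\begin{equation}\label{wom}
 \lim_{\delta\downarrow0}\ \sup_\alpha\,w(\alpha)\,\omega_{\alpha,F}(\delta)=0 .
\end{equation}
Assume the two conditions. Then $w\,\omega_{\alpha,F}\le w/\kappa$ is small for $\alpha$ near $0$, $1/2$ and $1$. If $\alpha$ ranges over a compact set avoiding these three points, then $\cR_\alpha(F)$ ranges over a compact set of continuity points of $F$. There $\Delta(h)\to0$ uniformly, and \eqref{len} gives \eqref{wom}.

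Conversely, \eqref{wom} implies the continuity condition by Corollary \ref{cor:diff}. Now let $\alpha\uparrow1$ and $e=\cR_\alpha(F)$. Then $\Gamma(1)=\int_e^\infty(1-F)\to0$, since $e$ tends to the right endpoint of the support. The defining equation of $e$ reads $\alpha\Gamma(1)=(1-\alpha)\Gamma(0)$, so convexity gives $\Gamma(\alpha)\le2\alpha\Gamma(1)$. Hence, for fixed $\delta$ and $\alpha$ close to $1$, both $\alpha$ and $1$ belong to $I_{\alpha,F}(\delta)$, and
\[
 \omega_{\alpha,F}(\delta)\ge\frac1{1-\alpha}-\frac1{2\alpha(1-\alpha)}=\frac1{2\kappa(\alpha)} .
\]
So \eqref{wom} forces $w/\kappa\to0$ as $\alpha\uparrow1$. By reflection the same holds as $\alpha\downarrow0$.\hfill$\Box$

\appendix
\section{The empirical process in the Alexiewicz norm}

The following bound comes from a standard symmetrization argument.

\begin{lemma}\label{lem:max}
If $X_1,\dots,X_n$ are i.i.d.\ with distribution function $F$, mean $\mu$ and variance $\tau^2<\infty$, then $\ex\nA{\widehat F_n-F}^2\le128\,\tau^2/n$.
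\end{lemma}

\begin{proof}
Put $v:=\widehat F_n-F$, $Z_+:=\sup_{m\ge\mu}|\int_m^\infty v|$ and $Z_-:=\sup_{m\le\mu}|\int_{-\infty}^mv|$. Then $\nA{v}\le2(Z_++Z_-)$, so $\nA{v}^2\le8(Z_+^2+Z_-^2)$. Let $\xi_1,\dots,\xi_n$ be independent random signs, independent of the sample. Symmetrization \cite[Lemma 2.3.1]{VW} gives
\[
 \ex Z_+^2\le\frac4{n^2}\,\ex\sup_{m\ge\mu}\Big(\sum_{i=1}^n\xi_i(X_i-m)^+\Big)^2 .
\]
Condition on the sample and label it in decreasing order. For $m\ge\mu$ we can write $(X_i-m)^+=c_i(X_i-\mu)^+$ with $1\ge c_1\ge\dots\ge c_n\ge0$. By Abel summation, the sum is at most $\max_k|\sum_{i\le k}\xi_i(X_i-\mu)^+|$ in absolute value. Doob's $L^2$-inequality now gives $\ex Z_+^2\le16\,\ex[((X_1-\mu)^+)^2]/n$. The same argument bounds $\ex Z_-^2$ by $16\,\ex[((X_1-\mu)^-)^2]/n$, and adding the two bounds proves the claim.
\end{proof}

\end{document}
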